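\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\scheme}[2]{\begin{equation}\label{#1}\fbox{\parbox{0.84\textwidth}{#2}}\end{equation}}

\title{\bf Sample Complexity of Multistage\\ Convex Stochastic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many conditional samples are needed to find an $\eps$-optimal first decision in a convex stochastic program with $T$ stages. For Lipschitz costs, decisions of dimension $d$, and any fixed $T$, the answer is
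$$
\eps^{-2}\,\min\{d,\ \eps^{-2},\ 1+L/\eps\}^{T-2}
$$
up to logarithmic factors. Here $L\le\infty$ is the Lipschitz constant of the gradients of the costs. The lower bound holds for all randomized methods. Thus the known estimate $O(\eps^{-2(T-1)})$ is optimal for nonsmooth problems of large dimension. It can be replaced by $\tilde O(\eps^{-T})$ for smooth problems, and by $\tilde O(\eps^{-2})$ in fixed dimension. We also obtain matching bounds for quadratically regularized problems of large dimension. Each stage resembles a fully composite problem, with a known monotone outer function and unknown inner components.
\end{abstract}

\section{Introduction}

\noindent{\bf Motivation.}
A convex stochastic program with two stages can be solved to accuracy $\eps$ from $O(\eps^{-2})$ samples, in any dimension \cite{NJLS}. With more stages, the standard methods pay this price again at each level of the scenario tree. For Sample Average Approximation, Shapiro and Nemirovski \cite{SN,Shapiro} obtained estimates of order $\eps^{-2(T-1)}$, multiplied by factors depending on the dimension. They argued that multistage problems are intractable in general. The Dynamic Stochastic Approximation of Lan and Zhou \cite{LZ} needs $O(\eps^{-2(T-1)})$ samples without such factors, and $O(\eps^{-(T-1)})$ samples in the strongly convex case.

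Does this growth of the exponent belong to the problem, or only to these methods? The known hardness results do not decide the question. The lower bound of Reaiche \cite{Reaiche} is for Sample Average Approximation. The results of \cite{DS,HKW} concern computational complexity. The bound of \cite{KMN} is exponential in the horizon, but it is stated for planning with discrete actions. We know of no lower bound for arbitrary methods on convex programs in which the power of $1/\eps$ grows with $T$.

There is also evidence in the opposite direction. Multilevel Monte Carlo \cite{Giles,RG,BG} removes the growth of the exponent for nested expectations \cite{SW}, for Bellman equations with finitely many actions \cite{BJKK}, and for optimizing one decision vector through nested conditional expectations \cite{SHK}. Other ways around the scenario tree assume stagewise independence \cite{Lan}, or accept a cost that is exponential in a power of $1/\eps$ \cite{ZJ}.

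We settle the question for every fixed $T$. The results are listed below, with logarithmic factors and constants depending on $T$ omitted. The quantities $L$ and $\mu$ (the modulus of strong convexity) are of order one where they are present. All rows except the third refer to large dimension.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Problem & Order in \cite{LZ} & Optimal order\\
\hline
Lipschitz & $\eps^{-2(T-1)}$ & $\eps^{-2(T-1)}$\\
Smooth & $\eps^{-2(T-1)}$ & $\eps^{-T}$\\
Lipschitz, dimension $d\le\eps^{-2}$ & $\eps^{-2(T-1)}$ & $d^{T-2}\eps^{-2}$\\
Strongly convex & $\eps^{-(T-1)}$ & $\eps^{-(T-1)}$\\
Smooth and strongly convex & $\eps^{-(T-1)}$ & $\eps^{-1}$\\
\hline
\end{tabular}
\end{center}

Our setting resembles the fully composite formulation of Doikov and Nesterov \cite{DN}. They write a deterministic objective as a known monotone function of unknown convex components. Only the components are approximated, and the errors are carried through the outer function by monotonicity and subhomogeneity. One step of the Bellman recursion has a similar structure, and our methods keep this step exact.

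For the lower bound, we build an outer function from an error-correcting code. Its value then cannot be learned without examining a constant fraction of its components. Positive homogeneity lets us stack $T-2$ such functions inside one convex program.

\medskip\noindent{\bf Contents.}
Section~\ref{sc-Codes} proves the inequality on which the lower bound rests. Section~\ref{sc-Problem} describes the problem class and states the main theorem. The lower bound is proved in Section~\ref{sc-Lower}. Section~\ref{sc-Basic} gives a basic method, which attains the order of \cite{LZ} in our model. Multilevel methods for small dimension and for smooth costs are developed in Sections~\ref{sc-Multi} and~\ref{sc-Smooth}. The last of these sections also treats strong convexity.

\medskip\noindent{\bf Notation.}
The norm $\|\cdot\|$ is Euclidean, and $\pi_X$ is the projection onto $X$. A {\em tangent} of a convex function at $x$ is an affine minorant that is exact at $x$. The symbols $c_T$ and $C_T$ denote positive constants depending only on $T$. They may change from line to line.

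We use the standard bound for projected subgradient steps \cite{Zinkevich}. Let $X$ be a closed convex subset of the unit ball with $0\in X$. Let $\psi_1,\dots,\psi_n$ be convex and $2$-Lipschitz on $\R^d$, and set
\begin{equation}\label{eq-OGD}
y_1=0,\qquad y_{k+1}=\pi_X\Big(y_k-\frac{g_k}{2\sqrt n}\Big),\qquad g_k\in\partial\psi_k(y_k).
\end{equation}
The function $\psi_k$ may depend on $y_1,\dots,y_k$. Then
\begin{equation}\label{eq-Regret}
\frac1n\sum_{k=1}^n\psi_k(y_k)\;\le\;\min_{y\in X}\frac1n\sum_{k=1}^n\psi_k(y)+\frac2{\sqrt n}.
\end{equation}

\section{Codes with Large Dual Distance}\label{sc-Codes}

We regard $\{\pm1\}^K$ as a group under coordinatewise multiplication. For $S\subseteq\{1,\dots,K\}$, let $\chi_S(z)=\prod_{i\in S}z_i$. The first lemma is the usual Gilbert--Varshamov argument. Codes of this kind are a known source of properties that are hard to test \cite{BHR}.

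\begin{lemma}\label{lm-Code}
For every $K\ge100$ there are a subgroup $\C\subseteq\{\pm1\}^K$ and a vector $b^\circ\in\{\pm1\}^K$ such that
\begin{equation}\label{eq-Dual}
\sum_{z\in\C}\chi_S(z)=0\quad\text{whenever }1\le|S|\le K/100,
\end{equation}
and the number $\rho=\frac1K\max_{z\in\C}\la z,b^\circ\ra$ belongs to $[0,\frac12]$.
\end{lemma}
\begin{proof}
Generate $\C$ by $r=\lfloor K/8\rfloor$ independent uniform vectors. For $S\ne\emptyset$, the character $\chi_S$ is identically one on $\C$ with probability $2^{-r}$. Otherwise its sum over $\C$ vanishes. By the entropy bound, there are at most $2^{0.081K}<2^r$ sets with $|S|\le K/100$. Hence some $\C$ with $|\C|\le2^{K/8}$ satisfies \eqref{eq-Dual}.

For a uniform $b^\circ$, Hoeffding's inequality gives $\rho>\frac12$ with probability at most $2^{K/8}e^{-K/8}<1$. Finally, $\rho\ge0$ because $\sum_{z\in\C}z=0$.
\end{proof}

Put $\C_+=\C$ and $\C_-=b^\circ\C$. The support function of $\C$ separates these two cosets:
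\begin{equation}\label{eq-Support}
\frac1K\max_{z\in\C}\la z,b\ra=\begin{cases}1,&b\in\C_+,\\ \rho,&b\in\C_-.\end{cases}
\end{equation}
On the other hand, partial information about the coordinates of $b$ says little about its coset.

\begin{theorem}\label{th-Ineq}
For $\theta\in(-1,1)^K$, let $Z_\pm=\frac1{|\C|}\sum_{b\in\C_\pm}\prod_{i=1}^K(1+\theta_ib_i)$. Then
\begin{equation}\label{eq-Ineq}
\frac{|Z_+-Z_-|}{Z_++Z_-}\;\le\;\frac{1100}K\sum_{i=1}^K|\theta_i|.
\end{equation}
\end{theorem}
\begin{proof}
Let $a=\sum_i|\theta_i|$, $k=\lfloor K/100\rfloor+1$, and $q=ea/k$. Expand the product. By \eqref{eq-Dual}, the terms of degrees $1,\dots,k-1$ vanish on both cosets. Therefore
$$
|Z_\pm-1|\;\le\;\sum_{|S|\ge k}\prod_{i\in S}|\theta_i|\;\le\;\sum_{j\ge k}\frac{a^j}{j!}\;\le\;\sum_{j\ge k}q^j.
$$
If $q\le\frac14$, the last sum is at most $\frac43q\le\frac13$, and the ratio in \eqref{eq-Ineq} is at most $2q$. If $q>\frac14$, the ratio is at most $1<4q$. In both cases it is at most $4q\le1100a/K$.
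\end{proof}

\section{Multistage Problem in Fully Composite Form}\label{sc-Problem}

Let $T\ge2$. We are given closed convex sets $X_1,\dots,X_T$ that lie in the unit ball of $\R^d$ and contain the origin. The uncertainty is described by a scenario tree whose root $o$ is at stage $1$. A node $\omega$ at stage $t<T$ has an unknown probability distribution $P_\omega$ on its children, which are at stage $t+1$. To avoid questions of measurability, we let each node have finitely many children. Their number is arbitrary and enters none of the bounds.

Each node carries a cost $c_\omega(x,y)$, where $x$ is the previous decision and $y$ is the current one.

\begin{assumption}\label{as-Lip}
Each $c_\omega:\R^d\times\R^d\to\R$ is jointly convex and $1$-Lipschitz in each of its two arguments, and $c_\omega(0,0)=0$.
\end{assumption}

\begin{assumption}\label{as-Smooth}
For each $\omega$ and $y$, the function $c_\omega(\cdot,y)$ has an $L$-Lipschitz gradient, where $L>0$. The value $L=\infty$ means that no differentiability is required.
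\end{assumption}

Other radii and Lipschitz constants reduce to these by scaling. A coupling constraint with uniformly bounded multipliers can be put into the cost as an exact penalty.

For a node $\omega$ at stage $t$ and a function $U$ on $X_t$, define the {\em outer function}
$$
F_\omega(x,U)=\min_{y\in X_t}\{c_\omega(x,y)+U(y)\}.
$$
The Bellman recursion is
$$
V_\omega(x)=F_\omega(x,Q_\omega),\qquad Q_\omega(y)=\E_{\omega'\sim P_\omega}V_{\omega'}(y),
$$
with $Q_\omega=0$ at stage $T$. Our problem is
\begin{equation}\label{prob}
\boxed{\;\varphi^*=\min_{y\in X_1}\big\{\varphi(y)=c_o(0,y)+Q_o(y)\big\}.\;}
\end{equation}
Once a node has been seen, $F_\omega$ is known and only the components $Q_\omega(y)$ are unknown. Unlike the outer functions of \cite{DN}, $F_\omega$ is concave in its components. The following properties are the ones we need.

\begin{lemma}\label{lm-Outer}
\begin{enumerate}
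\item If $U\le U'+r$ on $X_t$, then $F_\omega(x,U)\le F_\omega(x,U')+r$.
\item The function $F_\omega(\cdot,U)$ is $1$-Lipschitz. It is convex if $U$ is convex.
\item For a random $U$, we have $\E F_\omega(x,U)\le F_\omega(x,\E U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from the definition. A minimum of $1$-Lipschitz functions is $1$-Lipschitz, and partial minimization preserves convexity. For the third claim, take expectations in $F_\omega(x,U)\le c_\omega(x,y)+U(y)$ and minimize over $y$.
\end{proof}

By induction, all $V_\omega$ and $Q_\omega$ are convex and $1$-Lipschitz. Their absolute values on the unit ball are at most $2T$, and at most $2$ at stage $T$. The first claim of the lemma also gives the following fact.

\begin{remark}\label{rm-Perturb}
If all costs are increased by amounts in $[0,r]$ for feasible $y$, then $\varphi$ increases by amounts in $[0,Tr]$. Hence an $\eps$-solution of either problem is an $(\eps+Tr)$-solution of the other.
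\end{remark}

A {\em method} initially knows the parameters of the class, the sets $X_t$, and the root with its cost. In one oracle call, it selects a node $\omega$ that it has seen and receives an independent child $\omega'\sim P_\omega$, together with the whole function $c_{\omega'}$. It may be adaptive and randomized, and its computations are free.

Let $N(T,d,L,\eps)$ be the infimum of all $N$ with the following property. Some method, on every problem of the class, makes at most $N$ calls in expectation and returns $\bar y\in X_1$ with $\E\varphi(\bar y)-\varphi^*\le\eps$.

\begin{theorem}\label{th-Main}
Let $0<\eps\le8^{-T}$ and $D=\min\{d,\ \eps^{-2},\ 1+L/\eps\}$. Then
$$
c_T\,\frac{D^{T-2}}{\eps^2}\;\le\;N(T,d,L,\eps)\;\le\;C_T\,\frac{D^{T-2}}{\eps^2}\,\ln^{3T}\frac e\eps.
$$
If $D=\eps^{-2}$, the logarithmic factor can be omitted.
\end{theorem}

The proof is completed in Section~\ref{sc-Smooth}.

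\section{Lower Complexity Bound}\label{sc-Lower}

Let $T\ge3$, $K\ge100$, $d\ge K+1$, and $0<\delta\le K^{-1/2}$. Take $\C$ and $\rho$ from Lemma~\ref{lm-Code}. At every stage we use the polytope
$$
X=\big\{(s,w)\in\R\times\R^K:\ 0\le s\le\tfrac12,\ \ \sqrt K\,w\in s\cdot\operatorname{conv}\C\big\}.
$$
It contains the origin and lies in the unit ball, since $\|w\|\le s$ on $X$. The remaining coordinates of $\R^d$ are not used.

A node at stage $t\le T-2$ has $2K$ equally likely children, labelled $(i,\sigma)$ with $1\le i\le K$ and $\sigma=\pm1$. A node at stage $T-1$ has two children, labelled $\zeta=\pm1$.

Each node $\omega$ at stages $1,\dots,T-1$ has a hidden sign $\beta_\omega$, generated from the top down.
\begin{itemize}
\item The sign $\beta_o$ of the root is uniform.
\item At a node $\omega$ of stage $t\le T-2$, we draw $b$ uniformly from $\C_{\beta_\omega}$, using fresh randomness. The child $(i,\sigma)$ receives the sign $\sigma b_i$.
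\item At a node $u$ of stage $T-1$, the child $\zeta$ has probability $\frac12(1+\delta\beta_u\zeta)$.
\end{itemize}
These last probabilities are the only data of the problem that depend on the signs.

Define $a_{T-1}=\delta$, $\gamma_{T-1}=0$, and, for $t\le T-2$,
$$
a_t=\frac{1-\rho}4\,a_{t+1},\qquad\gamma_t=\frac{1+\rho}4\,a_{t+1}.
$$
Then $a_1\ge8^{2-T}\delta$. For $x=(s,w)$ and $y=(s',w')$, the costs are
\begin{equation}\label{eq-Costs}
c_\omega(x,y)=\begin{cases}
\gamma_1s',&\omega=o,\\[2pt]
a_t\Big|s'-\dfrac{s+\sigma\sqrt K\,w_i}2\Big|+\gamma_ts',&\text{stage }2\le t\le T-1,\text{ label }(i,\sigma),\\[6pt]
-\zeta s,&\text{stage }T,\text{ label }\zeta.
\end{cases}
\end{equation}
The costs in the middle line have Lipschitz constant at most $\frac\delta2\sqrt{1+K}\le1$ in $x$, and at most $2\delta\le1$ in $y$. Thus Assumption~\ref{as-Lip} holds.

The coordinate $s$ is the weight with which a subtree enters the objective. By its choice of $w$, a node applies to the rewards $v_{i,\sigma}$ of its children the function
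$$
v\;\mapsto\;\max_{z\in\C}\frac1{2K}\sum_{i,\sigma}\frac{1+\sigma z_i}2\,v_{i,\sigma}.
$$
This function is convex, monotone and positively homogeneous. So it is a subhomogeneous outer function in the sense of \cite{DN}. The next lemma shows that these functions compose exactly.

\begin{lemma}\label{lm-Value}
For a node $\omega$ at stage $t\le T-1$ and any $s\in[0,\frac12]$,
\begin{equation}\label{eq-Value}
\min_{w:\,(s,w)\in X}\{\gamma_ts+Q_\omega(s,w)\}=-\beta_\omega a_ts.
\end{equation}
\end{lemma}
\begin{proof}
At stage $T-1$ we have $Q_\omega(s,w)=-\delta\beta_\omega s$, which is \eqref{eq-Value}.

Suppose that the claim holds at stage $t+1$. Let $\omega$ be at stage $t$, with vector $b$. Fix $(s,w)\in X$ and a child $\omega'$ with label $(i,\sigma)$. Since $\sqrt K|w_i|\le s$, the number $\bar s=\frac12(s+\sigma\sqrt K\,w_i)$ lies in $[0,\frac12]$. Hence
$$
V_{\omega'}(s,w)=\min_{0\le s'\le1/2}a_{t+1}\big\{|s'-\bar s|-\sigma b_is'\big\}=-a_{t+1}\sigma b_i\bar s.
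$$
Averaging over the $2K$ children gives
$$
Q_\omega(s,w)=-\frac{a_{t+1}}{2K}\,\la b,\sqrt K\,w\ra.
$$
By \eqref{eq-Support}, the minimum over $w$ is $-\frac12a_{t+1}s$ if $\beta_\omega=1$, and $-\frac\rho2a_{t+1}s$ if $\beta_\omega=-1$. Adding $\gamma_ts$, we get $-a_ts$ and $a_ts$ respectively.
\end{proof}

Consequently, a good first decision reveals the sign of the root. Given $\bar y=(s,w)$, let $\hat\beta=1$ if $s\ge\frac14$, and $\hat\beta=-1$ otherwise. By \eqref{eq-Value}, we have $\varphi(\bar y)\ge-\beta_oa_1s$ and $\varphi^*=\min\{0,-\frac12\beta_oa_1\}$. Therefore
\begin{equation}\label{eq-Guess}
\hat\beta\ne\beta_o\quad\Longrightarrow\quad\varphi(\bar y)-\varphi^*\ge a_1/4.
\end{equation}

It remains to show that this sign is expensive to learn. This is a composition problem for noisy queries, of the type studied in \cite{BB}. Theorem~\ref{th-Ineq} gives a direct proof in our case. Put $\Gamma=2\cdot1100^2$.

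\begin{lemma}\label{lm-Info}
If a method makes $N$ calls in expectation and guesses $\beta_o$ with error probability at most $\frac14$, then
$$
N\;\ge\;\frac1{48\,\delta^2}\Big(\frac K\Gamma\Big)^{T-2}.
$$
\end{lemma}
\begin{proof}
We may assume that $N<\infty$. Include the random seed of the method in its transcript. Given all signs, the probability of a transcript is a factor independent of the signs, multiplied by $\prod(1+\delta\beta_u\zeta)$. The product is over all calls made at nodes $u$ of stage $T-1$, and $\zeta$ is the answer to the call.

Fix a transcript and a node $\omega$ of stage at most $T-1$. Keep only the factors of this product that come from the subtree of $\omega$. Let $\Lambda_\omega(\beta)>0$ be their product, averaged over the signs in the subtree under the condition $\beta_\omega=\beta$. Define
$$
\theta_\omega=\frac{\Lambda_\omega(1)-\Lambda_\omega(-1)}{\Lambda_\omega(1)+\Lambda_\omega(-1)}\in(-1,1).
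$$
Thus $\Lambda_\omega(\beta)$ is proportional to $1+\theta_\omega\beta$. By the Bayes formula, $\theta_o$ is the posterior mean of $\beta_o$. Every guess therefore errs with probability at least $\frac12(1-\E|\theta_o|)$. It follows that $\E|\theta_o|\ge\frac12$, and so
\begin{equation}\label{eq-Root}
\E\theta_o^2\ge\tfrac14.
\end{equation}

Let $\omega$ be at stage $t\le T-2$. Write $\theta_{i,\pm}$ for the values at its children. Given $b$, the signs in different subtrees are independent. Hence $\Lambda_\omega(\beta)$ is proportional to
$$
\sum_{b\in\C_\beta}\prod_{i=1}^K(1+\theta_{i,+}b_i)(1-\theta_{i,-}b_i).
$$
This sum is in turn proportional to $\sum_{b\in\C_\beta}\prod_i(1+\tilde\theta_ib_i)$, where
$$
\tilde\theta_i=\frac{\theta_{i,+}-\theta_{i,-}}{1-\theta_{i,+}\theta_{i,-}}=\tanh\big(\operatorname{artanh}\theta_{i,+}-\operatorname{artanh}\theta_{i,-}\big).
$$
The proportionality factors do not depend on $\beta$. Since $\tanh$ is subadditive on $[0,\infty)$, we have $|\tilde\theta_i|\le|\theta_{i,+}|+|\theta_{i,-}|$. Theorem~\ref{th-Ineq} and the Cauchy--Schwarz inequality now give
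$$
\theta_\omega^2\;\le\;\frac\Gamma K\sum_{i,\sigma}\theta_{i,\sigma}^2.
$$
This holds for every transcript. Iterating it, we obtain
\begin{equation}\label{eq-Tree}
\theta_o^2\;\le\;\Big(\frac\Gamma K\Big)^{T-2}\sum_{u\text{ at stage }T-1}\theta_u^2.
\end{equation}

Let $n_u$ be the number of calls at $u$, and let $S_u$ be the sum of their answers. Then $\theta_u=\tanh(\lambda S_u)$, where $\lambda=\operatorname{artanh}\delta\le2\delta$. Write $S_u=M_u+\delta\beta_un_u$. Given all signs, $M_u$ is a stopped martingale. Its increments have conditional variance at most one at the calls to $u$, and they vanish at all other calls. Optional stopping and Fatou's lemma give $\E M_u^2\le\E n_u$. Moreover,
$$
|\theta_u|\le\lambda|M_u|+\min\{1,\lambda\delta n_u\},
\qquad\text{so}\qquad
\theta_u^2\le2\lambda^2M_u^2+2\lambda\delta n_u.
$$
Thus $\E\sum_u\theta_u^2\le12\delta^2N$. Combine this with \eqref{eq-Root} and \eqref{eq-Tree}.
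\end{proof}

\begin{theorem}\label{th-Lower}
Let $T\ge2$ and $0<\eps\le8^{-T}$. Put
$$
\delta=4\cdot8^{T-1}\eps,\qquad K=\Big\lfloor\min\Big\{d-1,\ \frac1{\delta^2},\ \frac{2\eps L}{T\delta^2}\Big\}\Big\rfloor.
$$
Then
$$
N(T,d,L,\eps)\;\ge\;\frac1{48\,\delta^2}\max\Big\{1,\frac K\Gamma\Big\}^{T-2}.
$$
\end{theorem}
\begin{proof}
First let $T\ge3$ and $K>\Gamma$. We use the construction above, for which $a_1\ge32\eps$. To satisfy Assumption~\ref{as-Smooth}, we replace the term $a_t|r|$ in \eqref{eq-Costs} by
$$
\min_{v\in\R}\Big\{a_t|v|+\frac M2(v-r)^2\Big\},\qquad M=\frac{T\delta^2}{2\eps}.
$$
This preserves Assumption~\ref{as-Lip} and lowers each cost by at most $\delta^2/(2M)=\eps/T$. The argument $r$ is a linear form in $(x,y)$ with squared norm $1+\frac{1+K}4\le K$. So the full gradient of the new cost is Lipschitz with constant $MK\le L$.

Run an $\eps$-accurate method on the smoothed problem with random signs. By Remark~\ref{rm-Perturb}, its expected residual for the costs \eqref{eq-Costs} is at most $2\eps$. By \eqref{eq-Guess}, it guesses $\beta_o$ with error probability at most $8\eps/a_1\le\frac14$. The smoothed costs do not depend on the signs, so Lemma~\ref{lm-Info} applies.

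In the remaining cases, let the decisions be scalars $s\in[0,\frac12]$. Give the root zero cost and two children $\zeta=\pm1$, with probabilities $\frac12(1+\delta\beta_o\zeta)$ and costs $-\zeta s$. Every later nonterminal node has one child, with zero cost. Then \eqref{eq-Guess} holds with $a_1=\delta\ge32\eps$. Since $\delta\le\frac12$, the argument for \eqref{eq-Root} and the last paragraph of the preceding proof apply with $u=o$. They give $\frac14\le12\delta^2N$.
\end{proof}

\section{Basic Method}\label{sc-Basic}

The simplest use of the composite structure is to replace $Q_\omega$ by an affine model and to leave $F_\omega$ unchanged. The result is a variant of Dynamic Stochastic Approximation \cite{LZ}. Its order of complexity is not new. We include the short proof because our assumptions differ from those of \cite{LZ}.

\scheme{met-Basic}{
{\bf Basic Method ${\rm Cut}(\omega,x)$, for a node at stage $t$}

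\smallskip
If $t=T$, return a tangent of $V_\omega$ at $x$.

\smallskip
Otherwise set $y_1=0$, and for $k=1,\dots,n$:

\quad 1. Draw $\omega_k\sim P_\omega$ and compute $\ell_k={\rm Cut}(\omega_k,y_k)$.

\quad 2. Make step \eqref{eq-OGD} on $X_t$ with $\psi_k=c_\omega(x,\cdot)+\ell_k$.

\smallskip
Set $\bar\ell=\frac1n\sum_k\ell_k$ and return a tangent of $F_\omega(\cdot,\bar\ell)$ at $x$.}

\begin{theorem}\label{th-Basic}
Let $0<\eps\le1$ and $n=\lceil4(T-1)^2/\eps^2\rceil$. Run ${\rm Cut}(o,0)$, and let $\bar y$ be the average of the points $y_1,\dots,y_n$ at the root. Then $\E\varphi(\bar y)-\varphi^*\le\eps$, and the number of calls is at most $2(2T/\eps)^{2(T-1)}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lm-Outer}, every returned affine function has slope of norm at most one. So each $\psi_k$ is $2$-Lipschitz. We prove by backward induction that $\ell={\rm Cut}(\omega,x)$ satisfies
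$$
\E\ell\le V_\omega\ \text{ on }\R^d,\qquad\E\ell(x)\ge V_\omega(x)-\frac{2(T-t)}{\sqrt n}.
$$
This is clear for $t=T$. For $t<T$, the induction hypothesis gives $\E\bar\ell\le Q_\omega$. Hence, for any $x'$,
$$
\E\ell(x')\le\E F_\omega(x',\bar\ell)\le F_\omega(x',\E\bar\ell)\le V_\omega(x').
$$
By \eqref{eq-Regret} and the induction hypothesis,
$$
\E\ell(x)=\E F_\omega(x,\bar\ell)\;\ge\;\E\,\frac1n\sum_{k=1}^n\big[c_\omega(x,y_k)+Q_\omega(y_k)\big]-\frac{2(T-t)}{\sqrt n}.
$$
Each bracket is at least $V_\omega(x)$, which completes the induction.

At the root, the last two displays and convexity give
$$
\E\varphi(\bar y)-\frac{2(T-1)}{\sqrt n}\le\varphi^*.
$$
The number of calls is $n+\dots+n^{T-1}\le2n^{T-1}$, and $n\le4T^2/\eps^2$.
\end{proof}

\section{Multilevel Method in Small Dimension}\label{sc-Multi}

The Basic Method examines every sampled child to full accuracy. Most of this work can be avoided by the randomized multilevel estimator \cite{RG,BG}. We use it in the truncated form of \cite{Asi}.

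\begin{lemma}\label{lm-ML}
Let $p(\omega')$ be a vector of norm at most $H$ attached to each child $\omega'$ of $\omega$. Let $m\ge1$ and $A\ge1$. Suppose that for $j=0,\dots,m$ and each $\omega'$ we can compute $p_j$ with $\E\|p_j-p(\omega')\|^2\le4^{-j}$, using at most $A4^j$ calls in expectation. Then $4Am$ expected calls suffice to compute a random vector $G$ with
$$
\|\E G-\E_{\omega'\sim P_\omega}p(\omega')\|\le2^{-m},\qquad\E\|G\|^2\le2(H+1)^2+18m.
$$
\end{lemma}
\begin{proof}
Draw $\omega'$. Independently, draw an integer $J$ that equals $j\in\{1,\dots,m\}$ with probability $4^{-j}$, and equals $0$ otherwise. Set $G=p_0$ if $J=0$, and
$$
G=p_0+4^J(p_J-p_{J-1})\quad\text{if }J\ge1.
$$
All terms are computed at the same child $\omega'$. The expectation telescopes to $\E p_m$, which bounds the bias. Since $\E\|p_j-p_{j-1}\|^2\le9\cdot4^{-j}$, we have
$$
\E\|G\|^2\le2(H+1)^2+2\sum_{j=1}^m4^j\cdot9\cdot4^{-j}.
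$$
The expected number of calls is at most $1+A+\frac54Am\le4Am$.
\end{proof}

Let $0<\eta\le1$. An {\em $\eta$-model} of $V_\omega$ is a random function $\hat V$ such that
$$
\E\big(\hat V(x)-V_\omega(x)\big)^2\le\eta^2\quad\text{for every }x.
$$
The whole function must be built from one collection of calls, which does not depend on $x$. At stage $T-1$ this is cheap in any dimension.

\begin{lemma}\label{lm-Base}
At stage $T-1$, an $\eta$-model can be built with at most $26/\eta^2$ calls.
\end{lemma}
\begin{proof}
Draw $n=\lceil25/\eta^2\rceil$ children $\omega_k$. Their functions $V_{\omega_k}$ are known exactly. For each $x$, run \eqref{eq-OGD} with $\psi_k=c_\omega(x,\cdot)+V_{\omega_k}$, and put $\hat V(x)=\frac1n\sum_k\psi_k(y_k)$.

Let $\psi=c_\omega(x,\cdot)+Q_\omega$, and let $y^*$ minimize $\psi$ on $X_{T-1}$. By \eqref{eq-Regret},
$$
\frac1n\sum_k(\psi_k-\psi)(y_k)\;\le\;\hat V(x)-V_\omega(x)\;\le\;\frac1n\sum_k(\psi_k-\psi)(y^*)+\frac2{\sqrt n}.
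$$
Both averages consist of martingale differences with variances at most $4$. Thus the root mean square error is at most $(2+2\sqrt2)/\sqrt n\le\eta$.
\end{proof}

At earlier stages we estimate all components $Q_\omega(y)$ on a net at once. Let $H=2T$. Choose an $\frac\eta8$-net $Y\subseteq X_t$ with $|Y|\le(17/\eta)^d$, and set
$$
m=\Big\lceil\log_2\frac8\eta\Big\rceil,\qquad n=\Big\lceil\frac{256\,(2(H+1)^2+18m)}{\eta^2}\Big\rceil.
$$
Let $r$ be the smallest odd integer with $r\ge8\ln\big(2|Y|(2H+1)^2/\eta^2\big)$.

\scheme{met-Net}{
{\bf Multilevel Value Method, for a node at stage $t\le T-2$}

\smallskip
1. Generate $rn$ independent copies of the function $G(\cdot)$ given by Lemma~\ref{lm-ML}, with $p_j$ a $2^{-j}$-model of $V_{\omega'}$.

\smallskip
2. Average them in $r$ groups of size $n$.

\smallskip
3. For $y\in Y$, let $\hat Q(y)$ be the median of the $r$ averages at $y$, projected onto $[-H,H]$. Set $\hat Q=+\infty$ outside $Y$.

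\smallskip
4. Return $\hat V=F_\omega(\cdot,\hat Q)$. At the root, return a minimizer $\bar y$ of $c_o(0,\cdot)+\hat Q$.}

\begin{theorem}\label{th-Net}
Let $T\ge3$ and $0<\eps\le1$. Method \eqref{met-Net}, started at the root with $\eta=\eps$, returns $\bar y$ with $\E\varphi(\bar y)-\varphi^*\le\eps$. The expected number of calls is at most
$$
C_T\,\eps^{-2}\Big(d\,\ln^3\frac e\eps\Big)^{T-2}.
$$
\end{theorem}
\begin{proof}
We show by backward induction that the procedure returns $\eta$-models. Lemma~\ref{lm-Base} starts the induction.

Fix $y\in Y$ and apply Lemma~\ref{lm-ML} to $p(\omega')=V_{\omega'}(y)$. The bias of $G(y)$ is at most $\eta/8$. By Chebyshev's inequality, each group average is within $\eta/4$ of $Q_\omega(y)$ with probability at least $\frac34$. By Hoeffding's inequality, the median fails to have this accuracy with probability at most $e^{-r/8}$. Hence
\begin{equation}\label{eq-Good}
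\max_{y\in Y}|\hat Q(y)-Q_\omega(y)|\le\eta/4,
\end{equation}
except on an event of probability at most $\eta^2/(2(2H+1)^2)$.

The function $c_\omega(x,\cdot)+Q_\omega$ is $2$-Lipschitz. So restricting it to $Y$ changes its minimum by at most $\eta/4$. By Lemma~\ref{lm-Outer}, we get $|\hat V(x)-V_\omega(x)|\le\eta/2$ under \eqref{eq-Good}, and $|\hat V(x)-V_\omega(x)|\le2H+1$ always. The mean square error is therefore at most $\eta^2$.

At the root, the residual of $\bar y$ is at most $3\eta/4$ under \eqref{eq-Good}, and at most $4$ always. Its expectation is at most $\eta$.

Finally, let $A_t(\eta)/\eta^2$ bound the expected number of calls at stage $t$, with $A_t\ge1$ nonincreasing. We can take $A_{T-1}=26$. Since $2^{-m}\ge\eta/16$, one run at stage $t$ uses at most $4rnm\,A_{t+1}(\eta/16)$ calls in expectation. So we can take
$$
A_t(\eta)=C_T\,d\,\ln^3(e/\eta)\,A_{t+1}(\eta/16).
$$
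Applying this relation $T-2$ times gives the result.
\end{proof}

This method is economical only in samples. Its arithmetic cost is exponential in $d$.

\section{Smooth and Regularized Problems}\label{sc-Smooth}

For smooth costs, we can pass gradients through the outer function instead of values, and no net is needed. Let $L<\infty$ and $0<\mu\le1$. Consider the {\em regularized problem}, with costs
\begin{equation}\label{eq-Reg}
c_\omega(x,y)+\frac\mu2\|y\|^2.
\end{equation}
In this section, up to the end of the proof of Theorem~\ref{th-Smooth}, the symbols $V_\omega$, $Q_\omega$ and $\varphi$ refer to this problem. The functions $V_\omega$ and $Q_\omega$ are still convex and $1$-Lipschitz. For fixed $\omega$ and $x$, write
$$
f(y)=c_\omega(x,y)+\frac\mu2\|y\|^2+Q_\omega(y),\qquad f^*=\min_{X_t}f=V_\omega(x).
$$

\begin{lemma}\label{lm-Grad}
The function $V_\omega$ is differentiable, and for all $y\in X_t$,
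$$
\|\nabla_xc_\omega(x,y)-\nabla V_\omega(x)\|^2\le2L\,(f(y)-f^*).
$$
\end{lemma}
\begin{proof}
Let $p\in\partial V_\omega(x)$. For every $v\in\R^d$,
$$
f^*+\la p,v\ra\;\le\;V_\omega(x+v)\;\le\;f(y)+\la\nabla_xc_\omega(x,y),v\ra+\frac L2\|v\|^2.
$$
The choice $v=(p-\nabla_xc_\omega(x,y))/L$ gives the inequality with $p$ in place of $\nabla V_\omega(x)$. Taking $y$ to be the minimizer of $f$ shows that $p$ is unique.
\end{proof}

Thus a small residual in $f$ gives an accurate gradient of $V_\omega$. Combining stochastic gradient steps with multilevel debiasing is an idea of \cite{Asi}, and it was applied to bilevel problems in \cite{HWXKK}. We apply it recursively.

Let $\kappa=1+L/\mu$. For an accuracy $\eta\in(0,1]$, set
$$
m=\Big\lceil\log_2\frac{2\sqrt\kappa}\eta\Big\rceil,\qquad n=\Big\lceil\frac{960\,\kappa m}{\eta^2}\Big\rceil.
$$

\scheme{met-Grad}{
{\bf Multilevel Gradient Method ${\rm Grad}(\omega,x,\eta)$, at stage $t$}

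\smallskip
If $t=T$, return $\nabla V_\omega(x)$.

\smallskip
Otherwise set $y_1=0$, and for $k=1,\dots,n$:

\quad 1. Compute $G_k$ by Lemma~\ref{lm-ML}, with $p_j={\rm Grad}(\omega',y_k,2^{-j})$.

\quad 2. Choose $g_k\in\partial_yc_\omega(x,y_k)+\mu y_k+G_k$.

\quad 3. Set $y_{k+1}=\pi_{X_t}\big(y_k-\frac4{\mu(k+1)}\,g_k\big)$.

\smallskip
Set $\bar y=\frac2{n(n+1)}\sum_kk\,y_k$ and return $\nabla_xc_\omega(x,\bar y)$.}

At the root we run the same loop with
$$
x=0,\qquad m=\Big\lceil\log_4\frac2{\mu\eps}\Big\rceil,\qquad n=\Big\lceil\frac{480\,m}{\mu\eps}\Big\rceil,
$$
and return $\bar y$.

\begin{theorem}\label{th-Smooth}
For $0<\eps\le1$, method \eqref{met-Grad} solves the regularized problem with expected residual at most $\eps$. The expected number of calls is at most
$$
C_T\,\frac{\kappa^{T-2}}{\mu\eps}\,\ln^{2(T-1)}\frac{e\kappa}{\mu\eps}.
$$
\end{theorem}
\begin{proof}
We show by backward induction that ${\rm Grad}(\omega,x,\eta)$ estimates $\nabla V_\omega(x)$ with mean square error at most $\eta^2$. This is trivial for $t=T$.

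Let $t<T$. Apply Lemma~\ref{lm-ML} with $p(\omega')=\nabla V_{\omega'}(y_k)$ and $H=1$. Given the past, the mean of $g_k$ is within $2^{-m}$ of a subgradient of $f$ at $y_k$. Also,
$$
\E\|g_k\|^2\le8+2(8+18m)\le60m.
$$
Let $y^*$ minimize $f$ on $X_t$, and put $r_k=\E\|y_k-y^*\|^2$. The function $f$ is $\mu$-strongly convex, and $2^{-m}\|v\|\le4^{-m}/\mu+\frac\mu4\|v\|^2$. Hence
$$
\E\la g_k,y_k-y^*\ra\;\ge\;\Delta_k+\frac\mu4r_k,\qquad\Delta_k=\E f(y_k)-f^*-\frac{4^{-m}}\mu.
$$
Projection is nonexpansive, so Step 3 gives
$$
\Delta_k\;\le\;\frac\mu8\big[(k-1)r_k-(k+1)r_{k+1}\big]+\frac{120\,m}{\mu(k+1)}.
$$
As in \cite{LSB}, we multiply by $k$ and sum over $k$. The brackets telescope, and convexity yields
\begin{equation}\label{eq-SGD}
\E f(\bar y)-f^*\;\le\;\frac1\mu\Big(\frac{240\,m}n+4^{-m}\Big).
\end{equation}
With our parameters, the right-hand side is at most $\eta^2/(2\kappa\mu)\le\eta^2/(2L)$. Lemma~\ref{lm-Grad} completes the induction. With the parameters used at the root, the right-hand side of \eqref{eq-SGD} is at most $\eps$.

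Let $A_t(\eta)/\eta^2$ bound the expected number of calls at stage $t$, with $A_t\ge1$ nonincreasing and $A_T=1$. One run uses at most $4nm\,A_{t+1}(2^{-m})$ calls in expectation, and $2^{-m}\ge\eta/(4\sqrt\kappa)$. So for $2\le t<T$ we can take
$$
A_t(\eta)=C_T\,\kappa\,\ln^2(e\kappa/\eta)\,A_{t+1}\big(\eta/(4\sqrt\kappa)\big).
$$
At the root we use at most $C_T\,m^2(\mu\eps)^{-1}A_2(2^{-m})$ calls. All logarithms that occur are at most $C_T\ln\frac{e\kappa}{\mu\eps}$, and the bound follows.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th-Main}:}
In Theorem~\ref{th-Lower}, the number $\delta$ is a multiple of $\eps$ depending only on $T$, and $\max\{1,K/\Gamma\}\ge c_TD$. This gives the lower bound.

If $T=2$ or $D=\eps^{-2}$, the upper bound follows from Theorem~\ref{th-Basic}, with no logarithm. Otherwise, if $D=d$, it follows from Theorem~\ref{th-Net}.

In the remaining case $D=1+L/\eps$. Take $\mu=\eps/T$ and apply Theorem~\ref{th-Smooth} with accuracy $\eps/2$. By Remark~\ref{rm-Perturb}, regularization adds at most $\eps/2$ to the residual. Finally, $\kappa\le TD\le T\eps^{-2}$.
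\hfill$\Box$

\medskip
The strongly convex case follows from the same results.

\begin{corollary}\label{cr-Strong}
Let $L\in(0,\infty]$, $0<\eps\le\mu\le1$, and $2\sqrt{T\mu\eps}\le8^{-T}$. Put
$$
D_\mu=\min\Big\{\frac1{\mu\eps},\ 1+\frac L\mu\Big\},
$$
and assume that $d\ge D_\mu$. Then the sample complexity of the problems with costs \eqref{eq-Reg} lies between
$$
c_T\,\frac{D_\mu^{T-2}}{\mu\eps}\qquad\text{and}\qquad C_T\,\frac{D_\mu^{T-2}}{\mu\eps}\,\ln^{2(T-1)}\frac e{\mu\eps}.
$$
\end{corollary}
\begin{proof}
If $D_\mu=1+L/\mu$, the upper bound is Theorem~\ref{th-Smooth}. Otherwise, replace each cost by
$$
\min_v\Big\{c_\omega(v,y)+\frac T{2\eps}\|v-x\|^2\Big\}.
$$
This lowers it by at most $\eps/(2T)$. Up to an irrelevant additive constant, the new cost satisfies both assumptions with $L=T/\eps$. Apply Theorem~\ref{th-Smooth} with accuracy $\eps/2$, and use Remark~\ref{rm-Perturb}.

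For the lower bound, let $R=\sqrt{\eps/(T\mu)}\le1$. Take any unregularized problem with smoothness constant $LR$. Replace its sets by $RX_t$ and its costs by $R\,c_\omega(x/R,y/R)$. The new costs satisfy both assumptions with constant $L$.

Adding the regularizer now changes the objective by at most $T\mu R^2/2=\eps/2$. So an $\eps$-solution of the regularized problem gives an $\eps'$-solution of the original one, where $\eps'=2\eps/R=2\sqrt{T\mu\eps}$. Since $LR/\eps'=L/(2T\mu)$, Theorem~\ref{th-Main} gives the claim.
\end{proof}

Our bounds are sharp in $d$, $L$ and $\eps$, up to logarithms, when the number of stages is fixed. They do not determine the joint dependence on $T$ and $\eps$ when $T$ grows, because the construction of Section~\ref{sc-Lower} loses a constant factor in accuracy at each stage. We also do not know which of the logarithmic factors are necessary.

Two computational questions remain open. The first is whether the order $d^{T-2}\eps^{-2}$ can be attained, for fixed $T$, with arithmetic cost polynomial in $d$. The second concerns our hard feasible set, which is a polytope with exponentially many vertices. We do not know whether the same lower bound holds when every stage is a linear program of polynomial size.

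\end{document}
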